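# Certified Lipschitz recurrent networks are not universal: the sharp price of causality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feedforward networks with spectrally bounded weights were recently shown to approximate every 1-Lipschitz map between Euclidean spaces. We settle the corresponding problem for recurrent networks, in the negative. Models certified by a quadratic incremental storage function cannot approximate all causal systems of incremental gain one, whatever their size or activation. For targets with memory $M$, the certified bound must be inflated by exactly $\sqrt M$ in the worst case. For scalar inputs and outputs the factor is $(1-o(1))\sqrt M$. For every fixed bound, there is a target on which all certified models are almost as inaccurate as the zero model. We also characterize the systems that can be approximated.

## 1. Problem and results

A *system* is a causal map $G$ from input sequences $(u_t)_{t\ge1}$ to output sequences $(y_t)_{t\ge1}$, both with values in finite-dimensional Euclidean spaces. We write $\Delta$ for the difference of a quantity evaluated on two inputs. The *incremental gain* $g(G)$ is the least $L$ such that
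$$\sum_{t\le T}|\Delta y_t|^2\le L^2\sum_{t\le T}|\Delta u_t|^2$$
for all $T$ and all pairs of inputs.

The system has *memory $M$* if $y_t=h(u_{t-M+1},\dots,u_t)$ for a fixed function $h$, where $u_t=0$ for $t\le0$. It is *smooth* if $h$ is $C^\infty$.

A *$\gamma$-certificate* is a sequence of Hilbert-space-valued maps $e_t(u_1,\dots,u_t)$, with $e_0=0$, such that
$$\|\Delta e_t\|^2+|\Delta y_t|^2\le\|\Delta e_{t-1}\|^2+\gamma^2|\Delta u_t|^2 \tag{1}$$
for all $t$ and all pairs of inputs. No regularity is assumed. Let $c(G)\in[0,\infty]$ be the infimum of such $\gamma$. Summing (1) gives $g(G)\le c(G)$.

Every state-space model certified by a storage function $\Delta x^\top Q\,\Delta x$ with $Q\succeq0$ has such a certificate, for each fixed initial state. This includes Lipschitz recurrent equilibrium networks (RENs) [6] and robust recurrent deep networks [7]. By Lemma 5, cascades of norm-bounded causal linear layers and static Lipschitz layers have certificates too.

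**Problem.** Can certified models approximate every system of gain at most one while keeping the certified bound equal to one? If not, does some universal constant suffice?

### Best previous results

*Static maps.* Anil, Lucas and Grosse [2] proved scalar universality under mixed norm constraints. Murari, Furuya and Schönlieb [3] treated scalar residual networks. Goujon [4] and Murari, Furuya and Schönlieb [5] recently solved the Euclidean vector-valued case. We use the following statement, only in the proof of Theorem 3.

> **Theorem G** ([4, Theorem 1]). Every 1-Lipschitz map from a compact subset of a Euclidean space to a Euclidean space is a uniform limit of ReLU networks, with biases, whose weight matrices have spectral norm at most one.

*Linear systems.* Quadratic storage loses nothing, by the classical bounded real lemma; see Willems [9].

*Nonlinear systems.* Wang, Barbara, Revay and Manchester [8] proved that RENs approximate all contracting Lipschitz systems. Their result does not preserve the Lipschitz bound.

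For memory $M$, the worst ratio $c/g$ lies between $1$ and $\sqrt M$ for elementary reasons. I know of no earlier improvement of either bound.

### New results

**Theorem 1 (sharp gap).** Let $M\ge1$.

- (a) Every system with memory $M$ satisfies $c(G)\le\sqrt M\,g(G)$.
- (b) The constant $\sqrt M$ is best possible for every $M$, even among smooth systems with vector input and scalar output.
- (c) There is a smooth system with scalar input, scalar output and memory $M$ such that
$$g(G)\le1,\qquad c(G)^2\ge M-9\sqrt{M\ln M}.$$

Part (a) is the elementary bound. Parts (b) and (c) are new.

**Theorem 2 (strong inapproximability).** Let $\gamma>0$ and $0<\delta<1$. There is a smooth finite-memory system $G$ with scalar input, outputs in $[-1,1]$ and $g(G)\le1$ with the following property. Every system $\hat G$ with a $\gamma$-certificate satisfies
$$|\hat G(u)_t-G(u)_t|>1-\delta$$
for some $t$ and some input $u$ with values in $[-1,1]$.

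For comparison, the zero model has error at most $1$.

**Theorem 3 (what can be approximated).** For a system $G$ and $\gamma>0$, the following are equivalent.

- (a) $c(G)\le\gamma$.
- (b) $G$ is a pointwise limit of systems with $\gamma$-certificates.
- (c) $G$ is a limit, uniformly on bounded inputs over each finite horizon, of recurrent networks
$$(\xi_t,\;y_t/\gamma)=\mathcal N(\xi_{t-1},u_t).$$
Here $\xi_0$ is a parameter and $\mathcal N$ is a ReLU network whose weight matrices have norm less than one.

Thus $c(G)$ is exactly the threshold for the certified bound at which $G$ can be approximated. Both questions in the Problem therefore have negative answers.

**Corollary 4.** Consider systems with scalar input and output.

- (a) Let $\mathcal F$ be the completion, in the norm $g$, of the finite-memory systems with finite gain and $G(0)=0$. Then $c=\infty$ on a dense $G_\delta$ subset of $\mathcal F$.
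- (b) For every $0<\varepsilon<1$ there is a system $H$ with $g(H-I)\le\varepsilon$, hence strictly incrementally passive, that is not a pointwise limit of systems having a passivity certificate
$$\|\Delta e_t\|^2-\|\Delta e_{t-1}\|^2\le\Delta u_t\,\Delta y_t.\tag{2}$$

These are worst-case statements, and the memory in Theorem 2 is very large. They do not cover storage functions that are not squared Hilbert distances, such as those of general Riemannian or Finsler metrics.

### Method

The starting idea is due to Tobenkin, Manchester, Wang, Megretski and Tedrake [1]. They bound simulation error in system identification by telescoping a storage function $|e(x)-e(\tilde x)|_Q^2$, and they make the nonlinear map $e$ an unknown of a convex program. We apply this idea to input–output gain and allow every possible $e$. The resulting convex problem describes exactly the closure of the certified models.

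We then construct systems for which this problem is infeasible. They test a stored input on successively coarser, rotated grids. Each test consumes one unit of any Hilbert storage function, while a non-Euclidean storage function shows that the true gain stays near one. The multiscale averaging is in the tradition of Enflo [10] and Newman–Rabinovich [11]. The gain estimate is in the spirit of Finsler contraction analysis [12].

## 2. The convex set of certifiable systems

**Lemma 5.** The functional $c$ is an extended-valued seminorm and is submultiplicative under composition. It equals $g$ on linear systems. For systems with memory $M$, we have $c\le\sqrt M g$.

*Proof.* Homogeneity is clear. If $e,e'$ are $\gamma$-certificates for $G,G'$, then $(\sqrt\lambda\, e,\sqrt{1-\lambda}\,e')$ is one for $\lambda G+(1-\lambda)G'$. If instead they have levels $\gamma,\gamma'$, then $(\gamma'e,\,e'\circ G)$ is a $\gamma\gamma'$-certificate for $G'\circ G$.

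For a linear system of gain $g$, let $G_t$ be its matrix on the first $t$ steps. Then
$$e_t=(g^2I-G_t^\top G_t)^{1/2}(u_1,\dots,u_t)$$
gives equality in (1) with $\gamma=g$.

For memory $M$, the function $h$ is $g$-Lipschitz. Put $e_t=g\,(\sqrt{M-1-j}\;u_{t-j})_{0\le j<M}$. Then
$$\|\Delta e_{t-1}\|^2+Mg^2|\Delta u_t|^2-\|\Delta e_t\|^2=g^2\sum_{j=0}^{M-1}|\Delta u_{t-j}|^2\ge|\Delta y_t|^2.\qquad\square$$

This proves Theorem 1(a).

**Lemma 6.** Suppose that $G_j\to G$ pointwise, that $G_j$ has a $\gamma_j$-certificate, and that $\gamma_j\to\gamma<\infty$. Then $G$ has a $\gamma$-certificate. In particular, a finite infimum $c(G)$ is attained.

*Proof.* Translate each certificate so that $e_t(0)=0$, and form its Gram kernel $Z_t(u,v)=\langle e_t(u),e_t(v)\rangle$. Since
$$\|\Delta e_t\|^2=Z_t(u,u)+Z_t(v,v)-2Z_t(u,v),$$
condition (1) is closed, and jointly convex in the kernels and outputs.

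Telescoping against the zero input gives $|Z_t(u,v)|\le\gamma_j^2|u|\,|v|$ for inputs $u,v$ of length $t$. By Tychonoff's theorem, a subnet of the kernels converges pointwise for every $t$. The limits are positive semidefinite, so they are Gram kernels of Hilbert-space-valued maps. These maps satisfy (1) for $G$. $\square$

**Proof of Theorem 3.** A network in (c) has the certificate $e_t=\gamma(\xi_t-\xi_0)$, so (c) implies (b). Lemma 6 shows that (b) implies (a).

Assume (a). Rescale so that $\gamma=1$, and take a 1-certificate $e$. Fix a horizon $T$, a bounded set of inputs of length $T$, and a finite $\varepsilon$-net $S$ of that set. For each $t\le T$, place the vectors $e_t(u)$, $u\in S$, isometrically in one fixed Euclidean space. Append a clock:
$$\xi_t(u)=(e_t(u),\,C2^{-t}).$$
Consider the finite assignment
$$(\xi_{t-1}(u),u_t)\longmapsto(\xi_t(u),G(u)_t),\qquad u\in S,\ 1\le t\le T.$$
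It does not increase distances between entries with the same $t$, by (1). For entries with different $t$, the squared distance in the clock coordinate decreases by at least $3C^24^{-T}$. Hence, for large $C$, the assignment is well defined and 1-Lipschitz.

By Theorem G, some network $\mathcal N$ approximates it with error less than $\varepsilon/T$. This remains true after a sufficiently small shrinking of the weights, which makes their norms less than one.

Run the network from $\xi_0$. Since $\mathcal N$ is 1-Lipschitz, induction bounds the state and output errors on $S$ at time $t$ by $t\varepsilon/T$. Both systems have gain at most one, so each output error on the whole bounded set is at most $3\varepsilon$. $\square$

## 3. Two lemmas on grids

The first lemma gives a map that collapses thin tubes onto the edges of the integer grid, together with a function that oscillates along those edges.

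**Lemma 7.** Let $n\ge2$ and $0<\eta<1$. There are an integer $m\ge1$ and smooth maps $P:\mathbb R^n\to\mathbb R^n$ and $\phi:\mathbb R^n\to\mathbb R$ with the following properties.

- (a) $P-\mathrm{id}$ and $\phi$ are $\mathbb Z^n$-periodic, $P$ fixes every point of $\mathbb Z^n$, and $|\phi|\le1/(2m)$.
- (b) For each $x$ there are a standard basis vector $a$ and a number $\lambda\in[0,1]$ such that, for all $v$,
$$\|DP(x)-(1-\lambda)I-\lambda aa^\top\|\le\eta,\qquad |D\phi(x)v|\le\lambda|\langle a,v\rangle|+\eta|v|.$$
- (c) For each standard basis vector $a$, at least $(1-\eta)m$ of the indices $0\le j<m$ satisfy
$$|\phi((j+1)a/m)-\phi(ja/m)|=1/m.$$

*Proof.* Choose a smooth $\chi_1:\mathbb R\to[0,1]$ that is supported in $[\eta/8,1-\eta/8]$ and equals one on $[\eta/4,1-\eta/4]$. Choose $0<\rho<\eta/8$ with $\rho\|\chi_1'\|_\infty\le\eta/2$.

Choose a smooth $\chi_2:[0,\infty)\to[0,1]$ that equals one near zero, vanishes on $[\rho,\infty)$, and satisfies $r|\chi_2'(r)|\le\eta/2$. A sufficiently slowly varying function of $\ln r$ has these properties.

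For an edge $[z,z+a]$ of the integer grid, write $x=z+\tau a+x^\perp$ with $x^\perp\perp a$, and put
$$\chi(x)=\chi_1(\tau)\chi_2(|x^\perp|).$$
Call the support of $\chi$ the tube of the edge. In this tube, the coordinate along $a$ has distance at least $\eta/8$ from $\mathbb Z$, and every other coordinate has distance less than $\eta/8$. So a point of a tube determines its edge. Distinct tubes are therefore disjoint, and no tube contains a lattice point.

Choose a smooth $\psi$ with $|\psi|\le1/2$, $|\psi'|\le1+\eta/2$, and $\psi(j)=(-1)^j/2$ for integers $j$. Take an integer $m\ge\max(4,\|\nabla\chi\|_\infty)/\eta$. On each tube set
$$P(x)=x-\chi(x)x^\perp,\qquad \phi(x)=\chi(x)\psi(m\tau)/m.$$
Elsewhere set $P(x)=x$ and $\phi(x)=0$. These maps are smooth and satisfy (a).

Outside the tubes, (b) holds with $\lambda=0$. In a tube,
$$DP=(1-\chi)I+\chi aa^\top-x^\perp(\nabla\chi)^\top,\qquad |x^\perp|\,|\nabla\chi|\le\eta,$$
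and
$$|D\phi\,v|\le\chi(1+\eta/2)|\langle a,v\rangle|+\frac{|\nabla\chi|}{2m}|v|.$$
So (b) holds with $\lambda=\chi(x)$.

Finally, at least $m(1-\eta/2)-2\ge(1-\eta)m$ of the intervals $[j/m,(j+1)/m]$ lie in $[\eta/4,1-\eta/4]$. This gives (c). $\square$

The second lemma says that the mean squared slope on a fine grid controls that on any much coarser rotated grid. This is where the Hilbert structure of the storage is essential.

**Lemma 8.** For every $n$ and $\eta>0$ there is $\omega$ with the following property. Let $A,A'$ be orthogonal $n\times n$ matrices, and suppose that
$$\ell A'\mathbb Z^n\subset\Lambda:=RA\mathbb Z^n,\qquad \ell\ge\omega R>0.$$
Let $f$ be a Hilbert-space-valued function on a finite quotient of $\Lambda$. Then
$$\frac{\mathbb E\|f(z+\ell a')-f(z)\|^2}{\ell^2}\le(1+\eta)\frac{\mathbb E\|f(z+Ra)-f(z)\|^2}{R^2},$$
where $z$ is uniform on the quotient and $a,a'$ are uniform columns of $A,A'$, independent of $z$.

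*Proof.* Rotate and rescale so that $\Lambda=\mathbb Z^n$. By Parseval's identity, it suffices to consider characters $e^{i\langle\xi,z\rangle}$ with $\xi\in[-\pi,\pi]^n$. We must show that
$$\ell^{-2}\sum_{a'}4\sin^2(\ell\langle a',\xi\rangle/2)\le(1+\eta)\sum_i4\sin^2(\xi_i/2).$$
The left side is at most $\min(|\xi|^2,\,4n/\ell^2)$.

Choose $\tau\in(0,\pi)$ such that $t^2\le4(1+\eta)\sin^2(t/2)$ for $|t|\le\tau$. This settles the case $\|\xi\|_\infty\le\tau$. Otherwise the right side is at least $4\sin^2(\tau/2)$, so $\omega=\sqrt n/\sin(\tau/2)$ suffices. $\square$

## 4. The main construction

In the next proposition, $x$ represents an input that is read first and must be remembered. The vectors $s_1,s_2,\dots$ represent later inputs, revealed one at a time.

**Proposition 9.** Let $K\ge1$ and $n\ge2$ be integers, let $0<\beta<1$ satisfy $n\beta^2\ge4\ln(Kn)$, and let $0<\varepsilon<1$. For $1\le k\le K$ there are finite sets $S_k\subset\mathbb R^n$, positive rationals $h_k$, and smooth real functions $Y_k(x;s_1,\dots,s_k)$, $\mathbb Z^n$-periodic in each argument, with the following properties.

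**(i)** We have $|Y_k|\le h_k$. For all fixed $s_1,\dots,s_K\in\mathbb R^n$, the map $x\mapsto(Y_1,\dots,Y_K)$ has Lipschitz constant at most $(1-\beta^2)^{-1/2}+\varepsilon$.

**(ii)** Let $q\ge1$ be an integer and let $0<\delta\le1$. Suppose we are given Hilbert-space-valued functions $E_k(x;s_1,\dots,s_k)$ for $0\le k\le K$ and real functions $\hat Y_k(x;s_1,\dots,s_k)$ for $1\le k\le K$. They are defined for $x\in\mathbb R^n$ and $s_j\in S_j$, and are $q\mathbb Z^n$-periodic in $x$. Assume that
$$|\hat Y_k-Y_k|\le(1-\delta)h_k,$$
and that, for any two arguments differing only in $x$,
$$\|\Delta E_0\|\le\Gamma|\Delta x|,\qquad \|\Delta E_k\|^2+|\Delta\hat Y_k|^2\le\|\Delta E_{k-1}\|^2.\tag{3}$$
Then $\Gamma^2\ge(1-\varepsilon)\delta^2K$.

*Proof.* Choose $\eta>0$ so small that
$$\sqrt K\big((1+\eta)^K-1\big)\le\varepsilon,\qquad(1-\eta)(1+\eta)^{-K}\ge1-\varepsilon.\tag{4}$$
Take $m,P,\phi,\omega$ from Lemmas 7 and 8.

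**Step 1: frames.** There are rational orthogonal matrices $A_1,\dots,A_K$ such that
$$|\langle a,a'\rangle|<\beta\quad\text{whenever $a,a'$ are columns of $A_k,A_l$ with $k\ne l$.}\tag{5}$$
Indeed, for independent Haar matrices, each such pair violates (5) with probability at most $2e^{-n\beta^2/2}$, by the spherical cap bound [13, Lemma 2.2]. The total failure probability is at most $K(K-1)n^2e^{-n\beta^2/2}<1$. Condition (5) is open, and rational matrices are dense in $O(n)$ by the Cayley parametrization.

**Step 2: nested lattices.** Put
$$\Lambda_k=R_kA_k\mathbb Z^n,\qquad \ell_k=R_k/m,\qquad h_k=\ell_k/2.$$
Choose the positive rationals $R_K,R_{K-1},\dots,R_1$, in this order, so that
$$\mathbb Z^n\subset\Lambda_K,\qquad \ell_kA_k\mathbb Z^n\subset\Lambda_{k-1},\qquad\ell_k\ge\omega R_{k-1}\qquad(2\le k\le K).$$
All the matrices are rational, so at each step the reciprocal of a sufficiently large and divisible integer works. Set $\Lambda_0=\ell_1A_1\mathbb Z^n$. Then
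$$\mathbb Z^n\subset\Lambda_K\subset\dots\subset\Lambda_0.$$
Let $S_k\subset\Lambda_{k-1}$ be a set of representatives of $\Lambda_{k-1}/\Lambda_k$.

**Step 3: the functions.** Let
$$P_k(x)=R_kA_kP(A_k^\top x/R_k),\qquad \phi_k(x)=R_k\phi(A_k^\top x/R_k).$$
Define
$$x_0=x,\qquad x_k=P_k(x_{k-1}-s_k),\qquad Y_k=\phi_k(x_{k-1}-s_k).$$
Smoothness, periodicity and the bound $|Y_k|\le h_k$ follow from Lemma 7(a).

Write $\bar s_k=s_1+\dots+s_k$. If every $s_j\in S_j$, then
$$Y_k(\bar s_k+z;s_1,\dots,s_k)=\phi_k(z)\qquad\text{for all }z\in\Lambda_{k-1}.\tag{6}$$
Indeed, by induction on $j<k$, the point $x_{j-1}-s_j$ equals $s_{j+1}+\dots+s_k+z$. This point lies in $\Lambda_j$, so $P_j$ fixes it.

**Step 4: proof of (i).** Fix $x$, arbitrary $s_1,\dots,s_K$, and a unit vector $v_0$. At stage $k$, Lemma 7(b) supplies a column $a_k$ of $A_k$ and a number $\lambda_k\in[0,1]$. Consider the idealized tangent dynamics
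$$v_k=(1-\lambda_k)v_{k-1}+\lambda_k\langle a_k,v_{k-1}\rangle a_k,\qquad d_k=\lambda_k|\langle a_k,v_{k-1}\rangle|.$$
Put
$$V_k=\max_{l>k}|\langle a_l,v_k\rangle|\quad(0\le k<K),\qquad V_K=0.$$
By (5),
$$V_k\le(1-\lambda_k+\beta\lambda_k)V_{k-1},\qquad d_k\le\lambda_kV_{k-1}.$$
The function $(1-\lambda+\beta\lambda)^2+(1-\beta^2)\lambda^2$ is convex and equals one at $\lambda=0$ and at $\lambda=1$. Hence
$$V_k^2+(1-\beta^2)d_k^2\le V_{k-1}^2.$$
Since $V_0\le1$, summation gives $\sum_kd_k^2\le(1-\beta^2)^{-1}$.

Now let $\tilde v_k=(D_xx_k)v_0$ be the true tangent vector. Each idealized step has norm at most one and differs from the true step by at most $\eta$ in norm. By induction,
$$|\tilde v_k|\le(1+\eta)^k,\qquad|\tilde v_k-v_k|\le(1+\eta)^k-1.$$
Therefore
$$|(D_xY_k)v_0|\le\lambda_k|\langle a_k,\tilde v_{k-1}\rangle|+\eta|\tilde v_{k-1}|\le d_k+(1+\eta)^k-1.$$
The triangle inequality in $\mathbb R^K$ and (4) give (i).

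**Step 5: proof of (ii).** Fix $k$. Choose the following independently and uniformly:

- $s_i\in S_i$ for each $i\le k$;
- $z\in\Lambda_k/q\mathbb Z^n$;
- a column $a$ of $A_k$;
- an index $j\in\{0,\dots,m-1\}$.

Put $x=\bar s_k+z+j\ell_ka$ and $x'=x+\ell_ka$. Suppressing the arguments $s_i$, define
$$\mathcal D_k=\frac{\mathbb E\|E_k(\bar s_k+z+R_ka)-E_k(\bar s_k+z)\|^2}{R_k^2},\qquad
\mathcal D'_k=\frac{\mathbb E\|E_{k-1}(x')-E_{k-1}(x)\|^2}{\ell_k^2}.$$

Split the edge of length $R_k$ into its $m$ pieces. Cauchy–Schwarz gives
$$\mathcal D_k\le\ell_k^{-2}\,\mathbb E\|E_k(x')-E_k(x)\|^2.$$
By (6) and Lemma 7(c), we have $|Y_k(x')-Y_k(x)|=\ell_k$ with probability at least $1-\eta$. On that event,
$$|\hat Y_k(x')-\hat Y_k(x)|\ge\ell_k-2(1-\delta)h_k=\delta\ell_k.$$
Averaging (3) therefore gives
$$\mathcal D_k+(1-\eta)\delta^2\le\mathcal D'_k.\tag{7}$$

We now use causality: $E_{k-1}$ does not have $s_k$ among its arguments. Conditionally on $s_1,\dots,s_{k-1},a,j$, the point
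$$x-\bar s_{k-1}=s_k+z+j\ell_ka$$
is uniform on $\Lambda_{k-1}/q\mathbb Z^n$. For $k\ge2$, apply Lemma 8 to $E_{k-1}(\bar s_{k-1}+\cdot)$ on this quotient, and then average over $s_1,\dots,s_{k-1}$. This gives
$$\mathcal D'_k\le(1+\eta)\mathcal D_{k-1}.\tag{8}$$

Finally, $\mathcal D'_1\le\Gamma^2$ and $\mathcal D_K\ge0$. Combining (7), (8) and (4),
$$\Gamma^2\ge(1-\eta)\delta^2\sum_{k=0}^{K-1}(1+\eta)^{-k}\ge(1-\varepsilon)\delta^2K.\qquad\square$$

### Encoding the arguments as real inputs

A certificate need not be periodic. We force the periodicity required in (ii) by presenting each coordinate of $x$ as a point on a circle.

Fix the data of Proposition 9, and put
$$L=(1-\beta^2)^{-1/2}+2\varepsilon.$$
For a large integer $q$, let $r=q/(2\pi)$ and
$$\iota(x)=\big(r\cos(x_i/r),\,r\sin(x_i/r)\big)_{i\le n}\in\mathbb R^{2n}.$$
This map is 1-Lipschitz and $q\mathbb Z^n$-periodic. For $p=(p_1,\dots,p_n)$ with $p_i\in\mathbb R^2\setminus\{0\}$, let
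$$X(p)=(r\arg p_i)_{i\le n}\in\mathbb R^n/q\mathbb Z^n.$$
Then $X(\iota(x))=x$ modulo $q\mathbb Z^n$, and $\|DX(p)\|=\max_i r/|p_i|$.

Choose, independently of $q$:

- smooth compactly supported curves $\sigma_k:\mathbb R\to\mathbb R^n$ with $S_k\subset\sigma_k([-1,1])$;
- a smooth $\kappa:\mathbb R^{2n}\to[0,1]$ that equals one on the product of unit circles and is supported in a thin neighborhood of it.

Define
$$F_k(p,w_1,\dots,w_k)=\kappa(p/r)\,Y_k\big(X(p);\sigma_1(w_1/r),\dots,\sigma_k(w_k/r)\big),$$
with value zero where the cutoff vanishes. Then $F=(F_k)_{k\le K}$ is smooth on $\mathbb R^{2n+K}$, and $|F_k|\le h_k$.

If the neighborhood is thin enough, (i) shows that the part of $DF$ obtained by differentiating $X$ has norm at most $L-\varepsilon/2$. All other terms are uniformly $O(1/r)$, because the $Y_k$ are smooth and periodic. Hence
$$\operatorname{Lip}(F)\le L\quad\text{for all large }q.\tag{9}$$

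For each $s\in S_k$, fix $w_k(s)\in[-r,r]$ with $\sigma_k(w_k(s)/r)=s$. Then
$$F_k\big(\iota(x),w_1(s_1),\dots,w_k(s_k)\big)=Y_k(x;s_1,\dots,s_k).\tag{10}$$

## 5. Proof of Theorem 1(b) and (c)

To obtain a time-invariant system, we start a computation of $F$ whenever a marker appears in the input. Choose smooth functions $\mu,\nu:\mathbb R\to[0,1]$ with disjoint compact supports, such that $\mu(3)=1$ and $\nu=1$ on $[-1,1]$.

**Scalar input.** Put
$$\theta_{\tau,t}=\mu(u_\tau/r)\prod_{\tau<j\le t}\nu(u_j/r),$$
and define
$$G(u)_t=\sum_{k=1}^K\theta_{t-2n-k,\,t}\;F_k(u_{t-2n-k+1},\dots,u_t).$$
This is a smooth system with memory $1+2n+K$.

*Upper bound on the gain.* On any finite horizon, write the Jacobian as $J_0+J_1$, where $J_1$ contains the derivatives of the factors $\theta$. The matrix $J_1$ has at most $1+2n+K$ nonzero diagonals, and its entries are uniformly $O(1/r)$. Thus $\|J_1\|=O(1/r)$, uniformly in the input and the horizon.

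Suppose $\theta_{\tau,t}$ and $\theta_{\tau',t'}$ are both nonzero and $\tau<\tau'$. Since $\mu$ and $\nu$ have disjoint supports, $t<\tau'$. Different start times therefore contribute to disjoint sets of rows and columns of $J_0$. Each resulting block is a submatrix of a Jacobian of $F$, with its rows multiplied by numbers in $[0,1]$. By (9),
$$g(G)\le L+O(1/r).$$

*Lower bound on the certified gain.* Let $e$ be a $\gamma$-certificate for $G$. Evaluate it on the inputs
$$\big(3r,\ \iota(x),\ w_1(s_1),\dots,w_K(s_K)\big).$$
By (10), the output at time $1+2n+k$ is $Y_k$. Set $E_k=e_{1+2n+k}$ and $\hat Y_k=Y_k$. These functions are $q\mathbb Z^n$-periodic in $x$.

Summing (1) over the first $1+2n$ steps gives $\|\Delta E_0\|\le\gamma|\Delta x|$. Inputs that differ only in $x$ agree at all later times, so (1) also gives the second inequality of (3). Proposition 9(ii), with $\delta=1$, yields $\gamma^2\ge(1-\varepsilon)K$.

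Take $\varepsilon$ small, then $q$ large, and divide $G$ by its gain bound. We obtain systems with $g\le1$ for which
$$c^2\ \text{exceeds any prescribed number below}\ K(1-\beta^2).\tag{11}$$

*Choice of parameters.* Put $\rho=\sqrt{M\ln M}$. We may assume $M\ge2$ and $M>9\rho$, since otherwise the identity system proves (c). Then $\rho>3$. Choose
$$n=\lceil2\rho\rceil,\qquad K=M-1-2n,\qquad\beta^2=4\rho/M.$$
We have $K\ge1$, $\beta<1$, and $n\beta^2\ge8\ln M\ge4\ln(Kn)$. Moreover,
$$K(1-\beta^2)\ge M-3-8\rho>M-9\rho.$$
This proves (c).

**Vector input.** Take $K=M$ and inputs $u_t=(f_t,p_t,w_t)\in\mathbb R\times\mathbb R^{2n}\times\mathbb R$. Define $\theta_{\tau,t}$ as before, using the scalar sequence $f$ in place of $u$. Set
$$G(u)_t=\sum_{\tau=t-M+1}^t\theta_{\tau,t}\,F_{t-\tau+1}(p_\tau,w_\tau,\dots,w_t).$$
This system has memory $M$, and the same block decomposition gives $g(G)\le L+O(1/r)$.

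For the lower bound, use $f_1=3r$, $p_1=\iota(x)$ and $w_k=w_k(s_k)$, with all other entries zero. Given a $\gamma$-certificate, the functions $E_0=\gamma\iota(x)$ and $E_k=e_k$ for $k\ge1$ satisfy (3) with $\Gamma=\gamma$ and $\hat Y_k=Y_k$. So (11) holds with $K=M$. Every $\beta\in(0,1)$ is admissible once $n$ is large, which proves (b). $\square$

## 6. Proof of Theorem 2

Choose an integer $K>50\gamma^2/\delta^2$. Apply Section 4 with $\beta=1/2$, $\varepsilon=1/4$ and $n$ sufficiently large. Fix $q$ so that (9) holds. Then $\operatorname{Lip}(F)\le2$.

**Step 1: normalizing amplitudes by repetition.** Choose a positive integer $B$ such that $Br\ge1$ and every $Bh_k$ is an integer. Put
$$N_0=\lceil16B^2r^2\rceil\le25B^2r^2,\qquad N_k=(Bh_k)^2\quad(1\le k\le K).$$
Lay out consecutive time intervals as follows. First come $2n$ *reading* intervals of length $N_0$. Then, for each $k=1,\dots,K$, there is one reading interval of length $N_0$, followed by a *writing* interval $I_k$ of length $N_k$. Let $N$ be the total length.

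Define $\Phi:\mathbb R^N\to[-1,1]^N$ as follows. The successive coordinates of $(p,w_1,\dots,w_K)$ are $r$ times the averages of the input over the reading intervals. The output is $F_k(p,w_1,\dots,w_k)/h_k$ throughout $I_k$, and zero on the reading intervals. This map is causal, and
$$\operatorname{Lip}(\Phi)\le B\cdot2\cdot r/\sqrt{N_0}\le1/2.$$

**Step 2: a bounded marker.** For every sufficiently large $W\ge2N$ there is a word $b\in\{\pm1\}^W$ such that
$$\#\{i\le W-j:\ b_i\ne b_{i+j}\}\ge W/8\qquad(1\le j\le W/2).\tag{12}$$
Indeed, for a uniformly random word and fixed $j$, the $W-j$ products $b_ib_{i+j}$ are independent uniform signs. Hoeffding's inequality bounds the failure probability by $e^{-W/32}$, and a union bound over $j$ applies.

Let $U_\tau=(u_{\tau-W+1},\dots,u_\tau)$. Call $\tau$ *active* if $|U_\tau-b|\le\sqrt W/3$. Distinct active times are more than $W/2$ apart. Otherwise (12) and the triangle inequality on the overlap of their windows would give $\sqrt{W/2}\le2\sqrt W/3$, which is false.

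Fix a smooth $\zeta:\mathbb R\to[0,1]$ with $\zeta(0)=1$ and $\zeta=0$ on $[1/9,\infty)$. Define
$$\theta_\tau=\zeta(|U_\tau-b|^2/W),\qquad G(u)_t=\sum_{j=1}^N\theta_{t-j}\,\Phi_j(u_{t-j+1},\dots,u_t).$$
This is a smooth finite-memory system. At most one of the times $t-j$ in the sum is active, so $|G(u)_t|\le1$.

Split the Jacobian as $J_0+J_1$, as in Section 5. The matrix $J_0$ is block diagonal, with norm at most $1/2$. The gradient of $\theta_\tau$ vanishes unless $\tau$ is active, and its norm is at most $C/\sqrt W$, where $C=\|\zeta'\|_\infty$. Each time index lies in at most two active windows. Hence
$$|J_1v|^2\le\sum_{\tau\text{ active}}\frac{NC^2}{W}\sum_{\tau-W<i\le\tau}v_i^2\le\frac{2NC^2}{W}|v|^2.$$
For large $W$, this gives $g(G)\le1$.

**Step 3: the lower bound.** Consider inputs that begin with $b$, followed by the layout of Step 1. On the successive reading intervals, let the input be constant, with values given by the coordinates of
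$$r^{-1}\big(\iota(x),w_1(s_1),\dots,w_K(s_K)\big).$$
Let it be zero at all remaining times. These inputs take values in $[-1,1]$. Since $\theta_W=1$, equation (10) shows that $G$ outputs $Y_k/h_k$ throughout $W+I_k$.

Suppose that $\hat G$ has a $\gamma$-certificate $e$ and has error at most $1-\delta$ on all these inputs. Define:

- $E_0=e_t/B$, where $t$ is the end of the first $2n$ reading intervals;
- $E_k=e_t/B$, where $t$ is the end of $W+I_k$;
- $\hat Y_k$ as $h_k$ times the average output of $\hat G$ on $W+I_k$.

By causality, $E_k$ and $\hat Y_k$ depend only on $\iota(x),s_1,\dots,s_k$. Also $|\hat Y_k-Y_k|\le(1-\delta)h_k$.

Take two inputs that differ only in $x$. Telescoping (1) gives
$$\|\Delta E_0\|\le\frac{\gamma\sqrt{N_0}}{Br}|\Delta x|\le5\gamma|\Delta x|.$$
At later times the inputs agree, so (1) and Cauchy–Schwarz give
$$\|\Delta E_{k-1}\|^2-\|\Delta E_k\|^2\ge\frac1{B^2}\sum_{t\in W+I_k}|\Delta\hat y_t|^2\ge\frac{N_k}{B^2h_k^2}|\Delta\hat Y_k|^2=|\Delta\hat Y_k|^2.$$
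Proposition 9(ii) now gives $25\gamma^2\ge\frac34\delta^2K$, contradicting the choice of $K$. $\square$

## 7. Proof of Corollary 4

**(a)** For systems with $G(0)=0$, convergence in $g$ implies pointwise convergence. Thus $\mathcal F$ is a Banach space of systems, and each set $\{c\le j\}$ is closed by Lemma 6. If one of these sets had an interior point, the seminorm $c$ would be bounded on the unit ball of $\mathcal F$. This contradicts Theorem 1(c), whose examples satisfy $G(0)=0$. Baire's theorem gives the claim.

**(b)** By Theorem 1(c) and scaling, there is $G$ with $g(G)\le\varepsilon/3$ and $c(G)>1$. The contraction principle, applied on each finite horizon, shows that $I+G$ has a causal inverse of gain at most $(1-\varepsilon/3)^{-1}$. Put
$$H=(I-G)\circ(I+G)^{-1}=I-2G\circ(I+G)^{-1}.$$
Then $g(H-I)\le\varepsilon$.

Suppose that $H$ is a pointwise limit of systems satisfying (2). Telescoping (2) against the zero input bounds their normalized Gram kernels pointwise. The proof of Lemma 6 then gives a passivity certificate $e$ for $H$.

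For $u=(I+G)(v)$ we have $H(u)=(I-G)(v)$, so
$$\Delta u_t\,\Delta H(u)_t=|\Delta v_t|^2-|\Delta G(v)_t|^2.$$
Hence $e\circ(I+G)$ is a 1-certificate for $G$, a contradiction. $\square$
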